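\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pushforwards of lc pairs without singular metrics]{Global generation for pushforwards of lc pairs without singular metrics}
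\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Meng: if $(X,\Delta)$ is a log canonical pair and $D\sim_{\Q}m(K_X+\Delta)$ is Cartier with $m>1$ rational, then the pushforward of $\cO_X(D)$ to an abelian variety becomes globally generated on an isogeny cover. The proof uses neither singular Hermitian metrics nor the klt case of the theorem, which it recovers. The analytic input of the earlier proofs is replaced by an elementary identity between sections on a fiber product.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the positivity of direct images on complex abelian varieties. Pushforwards of canonical bundles have Chen--Jiang decompositions by \cite{CJ18,PPS17}, and so become globally generated on an isogeny cover. This was extended to pluricanonical bundles in \cite{LPS20} and to klt pairs in \cite{Men21,Jia22}. For lc pairs the decomposition can fail, and for $m=1$ so can global generation \cite{Amm26,Men26}. Our goal is a simpler proof of the positive result \cite[Theorem 1.4]{Men26}.

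\begin{thm}[Meng]\label{thm:main}
Let $(X,\Delta)$ be a projective lc pair and $f\colon X\to A$ a morphism to an abelian variety. Suppose that $D$ is a Cartier divisor with $D\sim_{\Q}m(K_X+\Delta)$ for a rational number $m>1$. Then $\varphi^*f_*\cO_X(D)$ is globally generated for some isogeny $\varphi\colon A'\to A$.
\end{thm}

For $m>1$, the proofs cited above rest on singular Hermitian metrics and the sharp Ohsawa--Takegoshi theorem, following \cite{CP17,HPS18}. As explained in \cite[Section 4]{HPS18}, the basic reason is the need to show that a unipotent direct image is trivial. The proof in \cite{Men26} uses this theory twice: through the klt case, and through the construction of a new metric by a fixed point iteration. We prove the triviality of the relevant unipotent bundles directly, in Lemma \ref{lem:unipotent}. This leads to the following statement.

\begin{thm}[see Theorem \ref{thm:split}]\label{thm:intro}
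Let $(T,B)$ be a connected log smooth klt pair, $g\colon T\to A$ a morphism, and $P\to L$ a morphism of line bundles on $T$, where $L\sim_{\Q}K_T+B+cP$ and $0<c<1$ is rational. If a coherent subsheaf $\cQ\subseteq g_*P$ generates $P$ and maps isomorphically onto a direct summand of $g_*L$, then $\cQ$ has a Chen--Jiang decomposition.
\end{thm}

\subsection*{Sketch of the proof}
Suppose that a unipotent $\cQ$ contains a non-split extension of $\cO_A$ by $\cO_A$, with global section $s$ and local frame $s,t$. On an $N$-fold fiber product, consider the sections $\sigma=s_1\cdots s_N$ and $\tau_j=s_1\cdots t_j\cdots s_N$. Then $\sigma$ and the differences $\tau_j-\tau_1$ are global, and
\[
\tau_1\cdots\tau_N=\sigma^{N-1}\,t_1\cdots t_N .
\]
For large $N$, this identity puts $\tau_1$ in the multiplier ideal of these global sections with exponent $c$. That contradicts the theorem of \cite{PPS17} on canonical bundles. In general, restricting to suitable fibers shows that $P$ is nef and abundant. Then $cP$ can be absorbed into the boundary, and Theorem \ref{thm:intro} follows from \cite{PPS17}. To deduce Theorem \ref{thm:main}, we take for $\cQ$ the image of $f_*\cO_X(D)$ under restriction to a minimal lc center, and we induct on the number of lc centers.

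\subsection*{Relation to earlier work}
This last induction is Meng's. So are the splitting and lifting statements it needs (Lemmas \ref{lem:hodge} and \ref{lem:lift}) and the way the splitting is applied; compare \cite[Propositions 3.2 and 3.3, and Steps 1--2 of Theorem 3.5]{Men26}. We include short proofs of them. We do not need the construction of the metric, \cite[Proposition 3.4]{Men26}, the induction on $\dim A$, the klt theorem of \cite{Men21}, or the structure of the cohomological support loci of lc pairs.

The proof of Theorem \ref{thm:intro} also borrows several ideas. Fiber products go back to Viehweg. Step 1 is a version of the bootstrap in \cite{PS14}. Step 2 and the use of the Iitaka fibration are in the spirit of \cite{CH04,CKP12}. The choice of fibers in Step 3 appears in \cite{Jia22}. The argument for Lemma \ref{lem:unipotent} is, to our knowledge, new.

\section{Preliminaries}

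Varieties are projective over $\C$, and boundaries are effective $\Q$-divisors. The letter $A$ denotes an abelian variety. A \emph{quotient} of $A$ is a surjective homomorphism with connected kernel. We write the group law on line bundles additively when convenient. A \emph{torsion subvariety} is a translate of an abelian subvariety by a torsion point. For a coherent sheaf $\cF$ on $A$, put
\[
V^i(\cF)=\{\alpha\in\Pic^0(A)\mid H^i(A,\cF\otimes\alpha)\neq0\}.
\]

\begin{defi}
The sheaf $\cF$ is \emph{M-regular} if $\codim V^i(\cF)>i$ for all $i>0$. A \emph{Chen--Jiang decomposition} expresses a sheaf as a finite direct sum of sheaves $\eta\otimes q^*\cM$, with $\eta\in\Pic^0(A)$ torsion, $q$ a quotient of $A$, and $\cM$ M-regular. A vector bundle is \emph{unipotent} if it is an iterated extension of copies of $\cO_A$.
\end{defi}

By induction on the rank, a nonzero section of a unipotent bundle vanishes nowhere. Hence a globally generated subsheaf of a unipotent bundle is a trivial subbundle.

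We use the following published results, as well as the basic properties of mixed Hodge modules recalled in the proof of Lemma \ref{lem:hodge}.

\begin{enumerate}
\item[(A)] If $T$ is smooth and $g\colon T\to A$ is a morphism, then $g_*\omega_T$ has a Chen--Jiang decomposition \cite[Theorem A]{PPS17}. Having such a decomposition passes to direct summands, and implies global generation after pullback by an isogeny \cite[Proposition 3.6 and proof of Theorem 5.1]{LPS20}.

\item[(B)] If $\cM$ is M-regular on $A$ and $\Omega\subseteq\Pic^0(A)$ is open and nonempty, then $\cM$ is a quotient of a direct sum of line bundles $\gamma^{-1}$ with $\gamma\in\Omega$ \cite[Proposition 2.13]{PP03}.

\item[(C)] Suppose that $H^i(A',\varphi^*\cF\otimes M)=0$ for all $i>0$, all isogenies $\varphi\colon A'\to A$ and all ample line bundles $M$ on $A'$. Then $V^i(\cF)\subseteq V^0(\cF)$ for all $i$ \cite[Theorem 1.2 and Section 3]{Hac04}.

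\item[(D)] A bounded complex of coherent sheaves on $A$ is zero in the derived category if all its twists by $\Pic^0(A)$ have zero hypercohomology. If $\bigcup_iV^i(\cF)$ is a finite set $\Sigma$, then $\cF\cong\bigoplus_{\gamma\in\Sigma}\gamma^{-1}\otimes\cU_\gamma$ with each $\cU_\gamma$ unipotent. A unipotent bundle is isomorphic to each of its translates. These are standard consequences of the Fourier--Mukai equivalence \cite[Theorem 2.2, Examples 2.9 and 3.2]{Muk81}.

\item[(E)] If $(T,B)$ is klt, $g\colon T\to A$ is a morphism, and $L\sim_{\Q}K_T+B+g^*M$ is a line bundle with $M$ an ample $\Q$-divisor, then $H^i(A,g_*L)=0$ for $i>0$ \cite[Theorem 10.19]{Kol95}.

\item[(F)] Let $(Y,\Gamma)$ be log smooth lc and $L\sim_{\Q}K_Y+\Gamma$ Cartier. If $E$ is an effective divisor supported in $\Supp\Gamma$, then $H^i(Y,\cO_Y(L))\to H^i(Y,\cO_Y(L+E))$ is injective for all $i$ \cite[Theorem 2.3]{Amb14}, \cite[Theorem 1.4]{Fuj17}.

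\item[(G)] Let $P$ be a nef divisor which is \emph{abundant}, meaning that its Iitaka dimension $\kappa(P)$ equals its numerical dimension $\nu(P)$. Then on some higher birational model, $P$ is $\Q$-linearly equivalent to the pullback of a nef and big $\Q$-divisor under a surjective morphism \cite[Proposition 2.1]{Kaw85}.

\item[(H)] Given morphisms $g\colon T\to A$ and $p\colon A\to\bar A$ and a coherent sheaf $\cF$ on $T$, the formation of $g_*\cF$ commutes with restriction to the fibers over a general point of $p(g(T))$ \cite[Proposition 4.1]{LPS20}.
\end{enumerate}

We also record the usual covering trick and its consequence for the multiplier ideals $\cJ(R)$ of \cite[Chapter 9]{Laz04}.

\begin{lemma}\label{lem:cover}
Let $(Y,\Gamma)$ be log smooth lc, $S=\lfloor\Gamma\rfloor$, and $L\sim_{\Q}K_Y+\Gamma$ Cartier. There is a finite surjective morphism $\pi\colon Y'\to Y$, with $Y'$ smooth and $\pi^*S$ a reduced simple normal crossing divisor, such that $\cO_Y(L)$ is a direct summand of $\pi_*\omega_{Y'}(\pi^*S)$.
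\end{lemma}

\begin{proof}
Put $B=\Gamma-S$ and $M=L-K_Y-S\sim_{\Q}B$. A Kawamata cover \cite[Proposition 4.1.12]{Laz04} makes $\pi^*B$ integral and keeps $\pi^*S$ reduced with simple normal crossings. After a further \'etale cover, $\pi^*M\sim\pi^*B$. As $\lfloor B\rfloor=0$, the trace maps $\pi_*\cO_{Y'}(\pi^*B)$ to $\cO_Y$, so the inclusion $\cO_Y\subseteq\pi_*\cO_{Y'}(\pi^*B)$ splits. Thus $\cO_Y(-M)$ is a direct summand of $\pi_*\cO_{Y'}$. Now apply $\mathcal Hom(-,\omega_Y(S))$.
\end{proof}

\begin{coro}\label{cor:adjoint}
Let $T$ be smooth, $g\colon T\to A$ a morphism, $R$ an effective $\Q$-divisor, and $L\sim_{\Q}K_T+R$ a line bundle. Then $g_*(L\otimes\cJ(R))$ has a Chen--Jiang decomposition.
\end{coro}

\begin{proof}
For a log resolution $\mu\colon Y\to T$, the sheaf $L\otimes\cJ(R)$ is the pushforward of the line bundle $\mu^*L+K_{Y/T}-\lfloor\mu^*R\rfloor\sim_{\Q}K_Y+\{\mu^*R\}$. Apply Lemma \ref{lem:cover} with $S=0$, and then (A).
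\end{proof}

\section{Positivity of direct summands}

Throughout this section, $0<c<1$ is a fixed rational number.

\begin{defi}\label{def:split}
A coherent sheaf $\cQ$ on $A$ is \emph{$c$-split} if there are a possibly disconnected log smooth klt pair $(T,B)$, a morphism $g\colon T\to A$, and a morphism of line bundles $\iota\colon P\to L$ on $T$ with
\[
L\sim_{\Q}K_T+B+cP,
\]
such that the identity of $\cQ$ factors as
\[
\cQ\longrightarrow g_*P\xrightarrow{\ g_*\iota\ }g_*L\xrightarrow{\ r\ }\cQ.
\]
\end{defi}

This property is preserved by direct summands, by twists by torsion line bundles (twist both $P$ and $L$), by pullback under isogenies, and by external tensor products. By generic smoothness and (H), it is also preserved by restriction to the fiber of a quotient $p$ of $A$ over a general point of $p(g(T))$.

The next lemma takes the place of the analytic theory.

\begin{lemma}\label{lem:unipotent}
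A $c$-split unipotent bundle $\cU$ is trivial.
\end{lemma}

\begin{proof}
Suppose that $\cU$ is not trivial. In particular $\cU\ne0$, so $g$ is surjective.

\emph{Step 1. Tensor powers.} Restrict $\cU^{\boxtimes N}$ to a general translate of the diagonal $A\subseteq A^N$, that is, to a general fiber of $A^N\to A^N/A$. By translation invariance (D), the result is $\cU^{\otimes N}$. Thus $\cU^{\otimes N}$ is $c$-split, say by means of $(T',B',g',\iota'\colon P'\to L',r')$. By construction, $g'^*\cU^{\otimes N}\to P'$ is the tensor product of $N$ maps from $g'^*\cU$ to line bundles.

The first nontrivial term of a unipotent filtration of $\cU$ is a non-split extension $0\to\cO_A^{\oplus k}\to\cU_1\to\cO_A\to0$. Its dual $\cU_1^\vee\cong\bigwedge^k\cU_1\subseteq\cU^{\otimes k}$ sits in a non-split extension $0\to\cO_A\to\cU_1^\vee\to\cO_A^{\oplus k}\to0$, which stays non-split over one of the $k$ summands. After replacing $\cU$ by $\cU^{\otimes k}$, we may therefore assume that $\cU$ contains a non-split extension
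\[
0\longrightarrow\cO_A\xrightarrow{\ s\ }\cE\longrightarrow\cO_A\longrightarrow0.
\]

\emph{Step 2. The identity.} Fix $N$ with $1-1/N\ge c$, and take the data above for $\cU^{\otimes N}$. On a nonempty affine open set $A^\circ\subseteq A$, lift $1\in\cO_A$ to a section $t$ of $\cE$. Consider the sections
\[
\sigma=s^{\otimes N},\qquad \tau_j=s^{\otimes(j-1)}\otimes t\otimes s^{\otimes(N-j)},\qquad \rho=t^{\otimes N}
\]
of $\cU^{\otimes N}$. The differences $\tau_j-\tau_1$ do not change when a multiple of $s$ is added to $t$, so they extend to all of $A$. Use the same letters for the induced sections of $P'$. Let $\fb$ be the base ideal of the global sections $\sigma,\tau_2-\tau_1,\dots,\tau_N-\tau_1$. Since $g'^*\cU^{\otimes N}\to P'$ is a tensor product of maps to line bundles, over $A^\circ$ we have
\begin{equation}\label{eq:identity}
\tau_1\cdots\tau_N=\sigma^{N-1}\rho .
\end{equation}
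On a component of $T'$ where $\fb=0$, this forces $\sigma=\tau_1=0$. On the other components, every divisorial valuation $v$ whose center meets $g'^{-1}(A^\circ)$ satisfies
\begin{equation}\label{eq:valuation}
v(\tau_1)\ge c\,v(\fb).
\end{equation}
Indeed, this is clear if $v(\tau_1)\ge v(\fb)$. Otherwise $v(\tau_j)=v(\tau_1)$ for all $j$, and \eqref{eq:identity} gives $Nv(\tau_1)\ge(N-1)v(\sigma)\ge(N-1)v(\fb)$.

\emph{Step 3. The contradiction.} On the components where $\fb\neq0$, let $R$ be the divisor of a general linear combination of the sections defining $\fb$, and put $\cJ=\cJ(B'+cR)$. Put $\cJ=0$ on the other components. Since $c<1$, the moving part of $R$ on a log resolution does not contribute to $\cJ$. Since $(T',B')$ is klt, \eqref{eq:valuation} therefore shows that $\tau_1$ is a section of $P'\otimes\cJ$ over $A^\circ$. The same holds for $\sigma$. Applying $\iota'$ and $r'$, we find that
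\[
\cG:=r'\bigl(g'_*(L'\otimes\cJ)\bigr)\subseteq\cU^{\otimes N}
\]
contains, over $A^\circ$, the bundle $\cE\otimes s^{\otimes(N-1)}\cong\cE$ spanned by $\sigma$ and $\tau_1$.

By Corollary \ref{cor:adjoint} and (A), $\varphi^*\cG$ is globally generated for some isogeny $\varphi$. It is then a trivial subbundle of the unipotent bundle $\varphi^*\cU^{\otimes N}$. Being saturated, it contains $\varphi^*\cE$ everywhere. A linear form on this trivial bundle with value $1$ on $\varphi^*\sigma$ splits the extension $\varphi^*\cE$. This is impossible, because $\varphi^*$ is injective on $H^1(A,\cO_A)$.
\end{proof}

We now prove Theorem \ref{thm:intro}.

\begin{thm}\label{thm:split}
In Definition \ref{def:split}, assume that $T$ is connected and that $g^*\cQ\to P$ is surjective. Then $P$ is nef and abundant, and $\cQ$ has a Chen--Jiang decomposition.
\end{thm}

\begin{proof}
We use freely that a semiample $\Q$-divisor can be absorbed into a klt boundary, up to $\Q$-linear equivalence.

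\emph{Step 1. $P$ is nef, and $V^i(\cQ)\subseteq V^0(\cQ)$ for all $i$.} Let $M$ be an ample $\Q$-divisor on $A$. As $\cQ$ generates $P$, the class $P+tg^*M$ is semiample for $t\gg0$. Suppose that it is semiample for some rational $t>0$. Then so is $P+ctg^*M$. To check this we may pull back by an isogeny, and so assume that $ctM$ is $\Q$-linearly equivalent to a line bundle $H$. Since
\[
L+g^*H\sim_{\Q}K_T+B+c(P+tg^*M),
\]
Corollary \ref{cor:adjoint} and (A) show that $\cQ\otimes H$ is globally generated after pullback by an isogeny. Hence $P+g^*H$ is semiample, as claimed.

Iterating, we see that $P+g^*M$ is semiample for every ample $\Q$-divisor $M$. So $P$ is nef. If $M$ is an ample line bundle, then (E) applied to
\[
L+g^*M\sim_{\Q}K_T+B+c(P+g^*M)+(1-c)g^*M
\]
gives $H^i(A,\cQ\otimes M)=0$ for $i>0$. We have not used that $T$ is connected, so the same holds after any isogeny. Now apply (C). Note that $V^0(\cQ)\ne\emptyset$ by (D), since $\cQ\neq0$.

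\emph{Step 2. $V^0(\cQ)$ is a finite union of torsion subvarieties.} There are only countably many torsion subvarieties. So it suffices to show that each $\alpha\in V^0(\cQ)$ lies on one that is contained in $V^0(\cQ)$.

A nonzero section $s$ of $\cQ\otimes\alpha$ defines a divisor $R\in|P+g^*\alpha|$. Choose $\beta\in\Pic^0(A)$ with $\beta\sim_{\Q}c\alpha$, and put $\cG=g_*(L\otimes\cJ(B+cR))$. By Corollary \ref{cor:adjoint}, $\cG\otimes\beta$ has a Chen--Jiang decomposition. Since $\cO_T(-R)\subseteq\cJ(B+cR)$, the section $\iota(s)$ lies in $\cG\otimes\alpha$, and $r$ maps it to $s$. Hence some summand
\[
(\alpha-\beta+\eta)\otimes q^*\cM\subseteq\cG\otimes\alpha
\]
has a global section with nonzero image in $\cQ\otimes\alpha$. Here $\eta$ is torsion, $q\colon A\to A_1$ is a quotient, and $\cM$ is M-regular. The existence of a nonzero section forces $\alpha-\beta+\eta\in C:=q^*\Pic^0(A_1)$. Since $c\ne1$, it follows that $\alpha+C$ is a torsion subvariety. Moreover, the summand is the pullback of an M-regular sheaf on $A_1$, and it maps nontrivially to $\cQ\otimes\alpha$. By (B), the closed set $V^0(\cQ)$ meets every nonempty open subset of $\alpha+C$. So it contains $\alpha+C$.

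\emph{Step 3. Restriction to fibers.} Write $V^0(\cQ)=\bigcup_i(\eta_i+C_i)$, with $\eta_i$ torsion and $C_i$ an abelian subvariety. Let $p\colon A\to\bar A$ be the quotient with $p^*\Pic^0(\bar A)=\sum_iC_i$. Let $A_b$ and $T_b$ be the fibers over a general point $b\in p(g(T))$. We claim that $P|_{T_b}$ is semiample.

Suppose that $\alpha\in\Pic^0(A)$ is not congruent to any $\eta_i$ modulo $p^*\Pic^0(\bar A)$. By Step 1, no twist of $\cQ\otimes\alpha$ by $p^*\Pic^0(\bar A)$ has any cohomology. Hence $\mathbf Rp_*(\cQ\otimes\alpha)=0$ by (D). By generic flatness of $\cQ$ over $p(g(T))$ and base change, $(\cQ\otimes\alpha)|_{A_b}$ has no cohomology for any such $\alpha$. So the loci $V^j(\cQ|_{A_b})$ contain only the torsion points $\eta_i|_{A_b}$. By (D), $\cQ|_{A_b}$ is a direct sum of torsion twists of unipotent bundles. These unipotent bundles are $c$-split, hence trivial by Lemma \ref{lem:unipotent}. Thus $P|_{T_b}$ is a quotient of a direct sum of torsion line bundles, which proves the claim.

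\emph{Step 4. $P$ is abundant.} Since $P+g^*\eta_1$ has a section, $\kappa(P)\ge0$. Let $\widetilde T\to Z$ be a smooth model of the Iitaka fibration of $P$. Let $\Phi$ be a very general fiber, so that $\kappa(P|_\Phi)=0$; we omit pullbacks from the notation.

Fix $i$. For each $\beta\in C_i$, the linear system of $(P+\eta_i+\beta)|_\Phi$ has a member $R_\beta$. This holds for the countably many torsion $\beta$ because $\Phi$ is very general, and then for all $\beta$ by semicontinuity. As $\kappa(P|_\Phi)=0$, we have $R_\beta+R_{-\beta}=2R_0$. So there are only finitely many divisors $R_\beta$, and the homomorphism $C_i\to\Pic^0(\Phi)$ is zero.

Therefore $\Pic^0(\bar A)\to\Pic^0(\Phi)$ is zero, and $\Phi$ maps to a single point of $p(g(T))$, which is general. By Step 3, $P|_\Phi$ is semiample, hence torsion. If $\dim Z<\dim T$, let $W\subseteq\widetilde T$ be a general complete intersection of very ample divisors with $\dim W=\dim Z+1$. A curve of $P$-degree zero passes through a very general point of $W$. So the nef class $P|_W$ is not big, that is, $P^{\dim Z+1}\cdot W=0$. In all cases $\nu(P)\le\dim Z=\kappa(P)$, and $P$ is abundant.

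Finally, by (G) and Kodaira's lemma, there are a birational morphism $\mu$ onto $T$ and an effective $\Q$-divisor $G$ such that $\mu^*P-\varepsilon G$ is semiample for all small rational $\varepsilon>0$. Hence there is an effective $R\sim_{\Q}P$ with $(T,B+cR)$ klt. By Corollary \ref{cor:adjoint}, $g_*L$ has a Chen--Jiang decomposition. By (A), so does its direct summand $\cQ$.
\end{proof}

\section{Global generation for lc pairs}

We first show that restriction to a minimal lc center produces direct summands. The Hodge theoretic argument is the one in \cite[Proposition 3.3]{Men26}.

\begin{lemma}\label{lem:hodge}
Let $(Y,\Gamma)$ be log smooth lc with a minimal lc center $T$, let $L\sim_{\Q}K_Y+\Gamma$ be Cartier, and let $h\colon Y\to A$ be a morphism. Then the image of $h_*\cO_Y(L)\to h_*\cO_T(L)$ is a direct summand of $h_*\cO_T(L)$.
\end{lemma}

\begin{proof}
Put $S=\lfloor\Gamma\rfloor$, $n=\dim Y$ and $k=\codim T$, and take $\pi$ as in Lemma \ref{lem:cover}. The map $\cO_Y(L)\to\cO_T(L)$ is a direct summand of the map $\pi_*\omega_{Y'}(\pi^*S)\to\pi_*\omega_{Y'}(\pi^*S)\otimes\cO_T$. The assertion passes to direct summands of maps. Replacing $(Y,S,T)$ by $(Y',\pi^*S,\pi^{-1}T)$, we may thus assume that $L=K_Y+S$, with $T$ now a disjoint union of minimal strata of $S$ of codimension $k$.

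Let $j\colon Y\setminus S\to Y$ and $i\colon T\to Y$ be the inclusions. The iterated residue is a morphism of mixed Hodge modules
\[
j_*\Q^H_{Y\setminus S}[n]\longrightarrow i_*\Q^H_T(-k)[n-k].
\]
On the underlying right $\mathcal D$-modules both Hodge filtrations begin with $F_{-n}$, and the map on $F_{-n}$ is the restriction $\omega_Y(S)\to\omega_T$. Apply $\mathcal H^0h_*$ to obtain a morphism $u\colon\cM\to\mathcal N$. By strictness of projective direct images, $F_{-n}u$ is the map $h_*\omega_Y(S)\to h_*\omega_T$; see \cite[Theorem 2.14]{Sai90} and \cite{FFS14}. As $T$ is smooth and projective, $\mathcal N$ is pure and polarizable, hence semisimple \cite[5.2.13 and 5.3.1]{Sai88}. So the image of $u$ is a direct summand of $\mathcal N$. Morphisms of mixed Hodge modules are strict for $F$, so taking $F_{-n}$ gives the assertion.
\end{proof}

Next we describe a construction that will be used twice. Let $(X,\Delta)$, $f$, $D$ and $m$ be as in Theorem \ref{thm:main}, with $(X,\Delta)$ log smooth. Put
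\[
\cF=f_*\cO_X(D),\qquad c=1-1/m\in(0,1).
\]
Given a nonzero coherent subsheaf $\cG\subseteq\cF$, write the image of $f^*\cG\to\cO_X(D)$ as $\fb\otimes\cO_X(D)$. Take a log resolution $\mu\colon Y\to X$ of $\Delta$ and $\fb$ that is an isomorphism outside the zero locus of $\fb$. Write
\[
h=f\mu,\qquad\fb\cO_Y=\cO_Y(-E),\qquad P=\mu^*D-E,\qquad K_Y+\Theta=\mu^*(K_X+\Delta).
\]
Then $h^*\cG\to\cO_Y(P)$ is surjective. Choose a decomposition $\Theta+cE=V+\Gamma$, where $V$ is integral and supported in $\Supp E$, and $\Gamma$ has coefficients in $[0,1]$. Along $E$, we are free to take the coefficients of $\Gamma$ in $[0,1)$ or in $(0,1]$. Put $L=\mu^*D-V$.

If a component of $E$ has coefficients $e,\theta,v$ in $E,\Theta,V$, then $\theta-1<v\le\theta+ce<1+e$. So $\lfloor\theta\rfloor\le v\le e$. In particular $V\le E$, and the negative part of $V$ is exceptional. Thus
\begin{equation}\label{eq:model}
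L\sim_{\Q}K_Y+\Gamma+cP,\qquad P\le L,\qquad \cG\subseteq h_*\cO_Y(P)\subseteq h_*\cO_Y(L)\subseteq\cF .
\end{equation}

The first application is a form of \cite[Proposition 3.2]{Men26}.

\begin{lemma}\label{lem:lift}
With $(X,\Delta)$ log smooth as above, let $S\le\lfloor\Delta\rfloor$ be a reduced divisor. If $\cK=f_*\cO_X(D-S)$ is globally generated, then $H^0(A,\cF)\to H^0(A,\cF/\cK)$ is surjective.
\end{lemma}

\begin{proof}
We may assume that $\cK\neq0$. Apply the construction to $\cG=\cK$, with coefficients in $(0,1]$ along $E$. The strict transform of each component of $S$ lies in $E$ and has $v\ge\lfloor\theta\rfloor=1$. Hence $h_*\cO_Y(L)=\cK$. The system $|P|$ is free, so (F) applies to $(Y,\Gamma+cR)$ for general $R\in|P|$. Together with the Leray spectral sequence, it gives injections
\[
H^1(A,\cK)\hookrightarrow H^1(Y,\cO_Y(L))\hookrightarrow H^1(Y,\cO_Y(L+E)).
\]
Since $\mu^*D\le L+E$, the composition factors through $H^1(A,\cF)$. So $H^1(A,\cK)\to H^1(A,\cF)$ is injective, which is equivalent to the assertion.
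\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On a log resolution $\mu$ of $(X,\Delta)$, let $\Theta$ be the crepant pullback of $\Delta$, let $\Theta^-\ge0$ be its negative part, and put $J=\lceil m\Theta^-\rceil$. As $J$ is effective and exceptional, replacing $\Delta$ by $\Theta+J/m$ and $D$ by $\mu^*D+J$ does not change $\cF=f_*\cO_X(D)$. So we may assume that $(X,\Delta)$ is log smooth.

We induct on the number of lc centers. Let $T$ be a minimal lc center, or $T=X$ if the pair is klt. Put
\[
\cK=f_*(\cI_T\otimes\cO_X(D)),\qquad\cQ=\cF/\cK .
\]

\emph{Step 1. $\cQ$ has a Chen--Jiang decomposition.} We may assume that $\cQ\ne0$. Apply the construction to $\cG=\cF$, with coefficients in $[0,1)$ along $E$. By \eqref{eq:model}, $h_*\cO_Y(P)=h_*\cO_Y(L)=\cF$. Since $\cQ\ne0$, the ideal $\fb$ is trivial at the generic point of $T$. So $T$ has a strict transform $T'\not\subseteq\Supp E$.

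The components of $\lfloor\Gamma\rfloor$ are strict transforms of components of $\lfloor\Delta\rfloor$, and all those containing $T$ occur. Every component of $\lfloor\Delta\rfloor$ that meets $T$ contains it. Therefore $T'$ is a minimal lc center of $(Y,\Gamma)$, or $T'=Y$ in the klt case. By adjunction,
\[
L|_{T'}\sim_{\Q}K_{T'}+B+cP|_{T'},
\]
where $B=\{\Gamma\}|_{T'}$ and $(T',B)$ is log smooth klt. The divisors $P$, $L$ and $\mu^*D$ agree near the generic point of $T'$. Hence the restriction maps from $\cF$ to $h_*\cO_{T'}(P)$ and to $h_*\cO_{T'}(L)$ both have kernel $\cK$. We obtain
\[
\cQ\subseteq h_*\cO_{T'}(P)\subseteq h_*\cO_{T'}(L),
\]
and $\cQ$ generates $\cO_{T'}(P)$.

By Theorem \ref{thm:split}, it remains to see that $\cQ$ is a direct summand of $h_*\cO_{T'}(L)$. In the klt case the two sheaves are equal. Otherwise, choose an ample divisor $H$ on $A$ such that $cH$ is integral and $|P+h^*H|$ is free, and let $R$ be a general member of this system. Apply Lemma \ref{lem:hodge} to $L+h^*(cH)\sim_{\Q}K_Y+\Gamma+cR$, and twist back by $\cO_A(-cH)$.

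\emph{Step 2. The induction.} In the klt case $\cF=\cQ$, and we are done by (A). Otherwise, let $\pi\colon X_1\to X$ be the blowup of $T$, and put $S=\pi^{-1}(T)$. The crepant pullback $\Delta_1$ of $\Delta$ is a log smooth boundary in which $S$ has coefficient one. We have
\[
\cK=(f\pi)_*\cO_{X_1}(\pi^*D-S),\qquad \pi^*D-S\sim_{\Q}m(K_{X_1}+\Delta_1-S/m).
\]
The lc centers of $(X_1,\Delta_1-S/m)$ are strict transforms of lc centers of $(X,\Delta)$ other than $T$. By the induction hypothesis, Step 1 and (A), there is an isogeny $\varphi\colon A'\to A$ such that both $\varphi^*\cK$ and $\varphi^*\cQ$ are globally generated. Apply Lemma \ref{lem:lift} to each connected component of the base change of $(X_1,\Delta_1)$ by $\varphi$. It shows that every global section of $\varphi^*\cQ$ lifts to $\varphi^*\cF$. Hence $\varphi^*\cF$ is globally generated.
\end{proof}

\begin{rem}
The induction gives a finite filtration of $f_*\cO_X(D)$ whose graded pieces have Chen--Jiang decompositions. For a klt pair there is only one piece. So the argument also reproves the decomposition theorems of \cite{LPS20,Men21,Jia22} without singular metrics.
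\end{rem}

\end{document}
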